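\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\mc}{\mathcal}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\tri}[3]{\left[\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Flags, tangles, and sorted words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Haiden's theorem that the skein category of graded Legendrian tangles is equivalent to a convolution category of flagged chain complexes over a finite field.
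A Heisenberg relation reduces the comparison to objects whose degrees are in increasing order.
These carry no nonzero differential, and for them the theorem comes down to the Bruhat decomposition.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An Iwahori--Hecke algebra of type $A$ can be built either from braids or from flags over a finite field.
Haiden~\cite{haiden} proved that this remains true when braids are replaced by graded Legendrian tangles and vector spaces by chain complexes.
His proof, the only one we know of, matches all morphism spaces of the two resulting categories by counting normal rulings.
We show that it is enough to match a few of them, which are either zero or tensor products of ordinary Hecke algebras.

\subsection*{Prelude: The Heisenberg relation}

Consider a two-dimensional graded vector space with a complete flag, whose first and second quotients have degrees $m$ and $n$.
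If $m\neq n$, then exchanging the two homogeneous lines turns a flagged complex of type $(m,n)$ into one of type $(n,m)$.
There is a single exception: for $m=n+1$ the differential may be nonzero, and then the complex is acyclic.
This suggests isomorphisms
\[
(n+1,n)\cong(n,n+1)\oplus\emptyset,\qquad (m,n)\cong(n,m)\quad\text{for }m>n+1.
\]
The first is the basic relation in the Heisenberg categories of Khovanov~\cite{khovanov} and Licata--Savage~\cite{licata_savage}.
Together they break any word of degrees into \textbf{sorted} words, meaning weakly increasing ones.
Ordering by degree is also a standard way to factor Hall algebras of derived categories, see~\cite{kapranov,toen,haiden_skein}.
We will carry it out with tangles, where both isomorphisms come from a skein relation.

\subsection*{The monoidal category $\mc H$}

We recall the definitions of~\cite{haiden} in compressed notation.
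Let $\kk=\FF_q$ and $z:=q-1$.
All graded vector spaces over $\kk$ are $\ZZ$-graded and of finite total dimension.
For such a space $K$ put
\[
\wt K:=\prod_{i\geq0}|K^{-i}|^{(-1)^i},\qquad \wt K':=\prod_{i\geq1}|K^{-i}|^{(-1)^i}.
\]
Without a subscript, $\Hom$ denotes the graded space of all linear maps.

\begin{itemize}
\item
\textbf{Objects:} Graded vector spaces $V$ with a complete flag $F_\bullet V$ of graded subspaces.
Let $N_V\subset\Hom(V,V)$ consist of the maps sending each $F_jV$ into $F_{j-1}V$.
A \textit{flagged complex} on $V$ is a differential $d\in N_V^1$, or equivalently a differential for which all $F_jV$ are subcomplexes.
\item
\textbf{Monoidal product of objects:} $V\otimes W$ is $V\oplus W$, flagged by the $F_jV$ followed by the $V\oplus F_jW$.
\item
\textbf{Morphisms:} $\Hom_{\mc H}(V,W)$ has a $\QQ$-basis of classes $[f]=(d_A,f,d_{A'})$, where $f:A\to A'$ is a quasi-isomorphism from a flagged complex on $V$ to one on $W$.
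The map $f$ need not preserve flags.
It is taken up to homotopy and up to isomorphisms of flagged complexes on either side.
\item
\textbf{Composition:} If the target of $f$ and the source of $g$ are flagged complexes on $V$, then
\begin{equation}\label{comp}
[g]\circ[f]:=\wt{N_V}'\sum_b[gbf],
\end{equation}
where $b$ runs over the isomorphisms of flagged complexes from the former to the latter.
\item
\textbf{Monoidal product of morphisms:} Given flagged complexes $A,C$ and $\alpha\in\Hom^1(C,A)$ with $d\alpha+\alpha d=0$, let $A\oplus_\alpha C$ be the product of the underlying objects, with differential $\tri d\alpha d$.
An \textit{extension} of a pair of quasi-isomorphisms $f:A\to A'$, $g:C\to C'$ is a triple $(\alpha,h,\alpha')$ for which
\[
\tri fhg:A\oplus_\alpha C\longrightarrow A'\oplus_{\alpha'}C'
\]
is a chain map. We identify the triple with this map. Summing over all extensions $G$ of $(f,g)$, set
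\begin{equation}\label{tensor}
[f]\otimes[g]:=\frac{\wt{\Hom(C,A')}'}{\wt{\Hom(C,A)}\,\wt{\Hom(C',A')}}\sum_G[G].
\end{equation}
\end{itemize}

The main theorem presupposes the following statement, so we prove it as well.

\begin{prop}\label{prop_monoidal}
These operations make $\mc H$ a monoidal category.
\end{prop}

\subsection*{The monoidal category $\mc S$}

Now let $q$ be a variable.
The category $\mc S$ is linear over $\ZZ[q^{\pm1},z^{-1}]$.
Its objects are words in the alphabet $\ZZ$, which list the degrees of the endpoints of a tangle from bottom to top.
Its morphisms are linear combinations of graded Legendrian tangles modulo isotopy and skein relations.
Fronts are drawn with the source on the right, and $\otimes$ places the second factor above the first.
A generic front is assembled from horizontal strands, crossings, and cusps:
\[
\begin{tikzpicture}[scale=.55]
\draw[thick] (-1,-.5) to[out=0,in=180] (1,.5);
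\draw[thick] (-1,.5) to[out=0,in=180] (1,-.5);
\node at (0,-1.4) {$\sigma:(m,n)\to(n,m)$};
\draw[thick] (9,.5) to[out=180,in=0] (7,0) to[out=0,in=180] (9,-.5);
\node at (8,-1.4) {$\lambda:(n+1,n)\to\emptyset$};
\draw[thick] (15,.5) to[out=0,in=180] (17,0) to[out=180,in=0] (15,-.5);
\node at (16,-1.4) {$\rho:\emptyset\to(n+1,n)$};
\end{tikzpicture}
\]
We write $\sigma_i,\lambda_i,\rho_i$ for these pieces placed in positions $i,i+1$ among horizontal strands.
(In~\cite{haiden} the subscripts record degrees instead.)

The Legendrian Reidemeister theorem says that two generic fronts represent isotopic tangles exactly when they are related by planar isotopies of fronts and the moves (R1)--(R3) below; see \'Swi\k{a}tkowski~\cite{swiatkowski}, and~\cite[Section 2.1]{su} for the formulation with tangles.
Planar isotopy amounts to the interchange law.
Thus $\mc S$ is the strict linear monoidal category generated by $\sigma,\lambda,\rho$, subject to
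\begin{gather}
\lambda_1\sigma_2\rho_1=1,\qquad\lambda_2\sigma_1\rho_2=1,\tag{R1}\label{R1}\\
\sigma_1\sigma_2\rho_1=\rho_2,\qquad\sigma_2\sigma_1\rho_2=\rho_1,\qquad
\lambda_1\sigma_2\sigma_1=\lambda_2,\qquad\lambda_2\sigma_1\sigma_2=\lambda_1,\tag{R2}\label{R2}\\
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\tag{R3}\label{R3}
\end{gather}
and to the skein relations
\begin{gather}
\lambda_2\sigma_1-q^{(-1)^{m-n}}\lambda_1\sigma_2=\delta_{m,n}z\lambda_2-\delta_{m,n+1}(1-q^{-1})\lambda_1\quad\text{on }(m,n,m-1),\tag{S1}\label{S1}\\
\lambda\rho=z^{-1},\tag{S2}\label{S2}\\
\lambda_1\rho_2=0.\tag{S3}\label{S3}
\end{gather}
Each relation is imposed for all degrees for which it makes sense.

\subsection*{Main result}

Write $\mc S|_q$ for the $\QQ$-linear category obtained by specializing the variable to $|\kk|$.
For a word $X=(n_1,\ldots,n_r)$ let $\Phi X$ have a basis $e_1,\ldots,e_r$ with $\deg e_i=n_i$, the flag being spanned by the initial segments of this basis.
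Let $E$ be the flagged complex on $\Phi(n+1,n)$ with $de_2=e_1$, and let $T:\Phi(m,n)\to\Phi(n,m)$ exchange the two basis vectors.
Put
\begin{equation}\label{phi}
\Phi(\sigma):=z^{-2}(0,T,0),\qquad\Phi(\lambda):=z^{-1}[E\to0],\qquad\Phi(\rho):=z^{-1}[0\to E].
\end{equation}

\begin{theorem}[{Haiden~\cite[Theorem 1.3]{haiden}}]\label{thm_main}
For every prime power $q$, the assignments \eqref{phi} extend to a monoidal functor $\Phi:\mc S|_q\to\mc H$, and this functor is an equivalence.
\end{theorem}

Besides the Reidemeister theorem, we use only the basic facts on reduced words and Bruhat cells, which are stated where they are needed.
The proof in~\cite{haiden} also relies on Barannikov's normal form~\cite{barannikov}, normal rulings, a comparison of bent tangles with mapping cones based on a lemma of Ng--Rutherford~\cite{ng_rutherford}, and associativity of derived Hall algebras~\cite{toen}.
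None of these is needed here.
It further cites Rutherford's reduction algorithm for fronts~\cite{rutherford}, whose place is taken by Lemma~\ref{lem_peak}.
That lemma uses Rutherford's moves, but an argument about descents of permutations replaces most of his case analysis.

\subsection*{Outline}

Section~\ref{sec_H} gives two formulas for the monoidal product and deduces Proposition~\ref{prop_monoidal}.
In Section~\ref{sec_S} we break words into sorted ones and show that permutation braids span the morphisms between these.
In Section~\ref{sec_phi} we verify the relations by moving flags in complexes of dimension at most three, and then prove the theorem.

\section{The category $\mc H$}\label{sec_H}

In Subsection~\ref{subsec_ext} we rewrite \eqref{tensor} in two ways, one adapted to the interchange law and the other to associativity.
The axioms are checked in Subsection~\ref{subsec_monoidal}.
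The associativity and unit isomorphisms of direct sums are suppressed throughout.

\subsection{Extensions}\label{subsec_ext}

For a complex $(K,\partial)$ with cocycles $ZK$ and cohomology $HK$ we have $|K^i|=|\partial K^{i-1}|\,|H^iK|\,|\partial K^i|$.
The alternating products therefore telescope to
\begin{equation}\label{euler}
\wt K=\wt{HK}\,|\partial K^0|,\qquad\wt K'=\wt{HK}/|Z^0K|.
\end{equation}
For $K=\Hom(C,A)$ we denote the cocycles by $Z(C,A)$ and the cohomology by $\Ext(C,A)$.

Fix quasi-isomorphisms $f:A\to A'$ and $g:C\to C'$.
Since $\Ext(C,A)=\Hom(HC,HA)$, they identify $\Ext(C,A)$, $\Ext(C',A)$, $\Ext(C,A')$, and $\Ext(C',A')$.
The condition on an extension $(\alpha,h,\alpha')$ reads $\partial h=f\alpha-\alpha'g$.
Hence:
\begin{itemize}
\item[$(*)$]
Cocycles $\alpha,\alpha'$ belong to an extension if and only if their classes correspond, and in that case there are $|Z^0(C,A')|$ choices for $h$.
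\end{itemize}
Call the class of $\alpha$ in $\Ext^1(C,A)$ the \textbf{type} of the extension.
The formula in the next lemma is that of~\cite[Lemma 2.4]{haiden}.

\begin{lemma}\label{lem_ext}
All extensions of $(f,g)$ of type $e$ have the same class $[f,g]_e$, and
\begin{equation}\label{tensor_ext}
[f]\otimes[g]=\wt{\Ext(C,A)}^{-1}\sum_{e\in\Ext^1(C,A)}[f,g]_e.
\end{equation}
This element depends only on $[f]$ and $[g]$.
\end{lemma}

\begin{proof}
For $k\in\Hom^0(C,A)$ the shear $u_k=\tri1k1$ is an isomorphism of flagged complexes $A\oplus_\alpha C\to A\oplus_{\alpha-\partial k}C$.
Given extensions $G,\tilde G$ of the same type, we may therefore compose with shears and assume that they share $\alpha$ and $\alpha'$.
Then $\tilde h-h$ is a cocycle, hence homotopic to $fk$ for some $k\in Z^0(C,A)$, and $\tilde G$ is homotopic to $Gu_k$.
This proves the first claim.

By $(*)$ there are $|\partial\Hom^0(C,A)|\,|\partial\Hom^0(C',A')|\,|Z^0(C,A')|$ extensions of each type, so \eqref{euler} turns \eqref{tensor} into \eqref{tensor_ext}.
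The sum is unchanged by isomorphisms of the four flagged complexes.
It is also unchanged by homotopies, because $G+\partial(s\oplus t)$ is an extension of $(f+\partial s,g+\partial t)$ with the same type and class as $G$.
\end{proof}

The second formula involves only block diagonal maps.
For two factors, one of them an identity map, it appears in the proof of~\cite[Lemma 4.1]{haiden}.

\begin{lemma}\label{lem_strict}
Let $f_i:A_i\to A_i'$, $1\leq i\leq r$, be quasi-isomorphisms of flagged complexes.
Let $(d,f,d')$ be their direct sum and put $K=\bigoplus_{i<j}\Hom(A_j',A_i)$.
With any bracketing,
\begin{equation}\label{tensor_strict}
[f_1]\otimes\cdots\otimes[f_r]=\wt K^{-1}\sum_\epsilon\,(d+\epsilon f,\ f,\ d'+f\epsilon),
\end{equation}
where $\epsilon\in K^1$ runs over the solutions of $d\epsilon+\epsilon d'+\epsilon f\epsilon=0$.
\end{lemma}

\begin{proof}
For $r=2$ the equation says that $\epsilon$ is a cocycle, and the summand is an extension whose type corresponds to the class of $\epsilon$.
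Each type occurs $|\partial K^0|$ times, so the formula follows from \eqref{euler} and \eqref{tensor_ext}.

For larger $r$, split the factors into a lower and an upper group according to the outermost product, and write $\epsilon=\tri{\epsilon_-}{\eta}{\epsilon_+}$.
The equation for $\epsilon$ consists of the equations for $\epsilon_-$ and $\epsilon_+$ together with
\[
(d_-+\epsilon_-f_-)\eta+\eta(d'_++f_+\epsilon_+)=0.
\]
The last is the cocycle condition in the product of the two summands indexed by $\epsilon_-$ and $\epsilon_+$.
Since $\wt{\,\cdot\,}$ is multiplicative on direct sums, induction finishes the proof.
\end{proof}

\subsection{The proof of Proposition~\ref{prop_monoidal}}\label{subsec_monoidal}

Changing representatives in \eqref{comp} only reindexes the sum, and both bracketings of a triple composition give the same double sum.
Let $B_V$ be the group of automorphisms of $V$ preserving grading and flag, and put
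\begin{equation}\label{unit}
c_V:=|B_V|\,\wt{N_V}'=z^{\dim V}\wt{N_V},\qquad 1_V:=c_V^{-1}\sum_d(d,1,d),
\end{equation}
the sum being over all flagged complexes on $V$.
When $1_V$ is composed with $[f]$ on either side, every $b\in B_V$ occurs for exactly one $d$ and contributes $|B_V|^{-1}[f]$.
So $\mc H$ is a category.
In the same way, an isomorphism $\phi:V\to W$ of flagged graded spaces gives an isomorphism $c_V^{-1}\sum_d(d,\phi,\phi d\phi^{-1})$ in $\mc H$.

By Lemma~\ref{lem_strict} the product $\otimes$ is associative with unit the zero space.
The same lemma gives $1_V\otimes1_W=1_{V\otimes W}$, because $c_{V\otimes W}=c_Vc_W\wt{\Hom(W,V)}$.

For the interchange law take
\[
f:A_0\to A_1,\qquad f':A_2\to A_3,\qquad g:C_0\to C_1,\qquad g':C_2\to C_3,
\]
where $A_1,A_2$ are flagged complexes on $V$ and $C_1,C_2$ are flagged complexes on $W$.
Choose an extension $G_e$ of $(f,g)$ of each type $e$, and an extension $G'_{e'}$ of $(f',g')$ of each type $e'$.
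Then
\[
([f']\otimes[g'])\circ([f]\otimes[g])
=\frac{\wt{N_V}'\,\wt{N_W}'\,\wt{\Hom(W,V)}'}{\wt{\Ext(C_0,A_0)}\,\wt{\Ext(C_2,A_2)}}\sum_{e,e'}\sum_M[G'_{e'}MG_e],
\]
where $M$ runs over the flagged isomorphisms from the target of $G_e$ to the source of $G'_{e'}$.
Such an $M$ is an extension of a pair of flagged isomorphisms $a:A_1\to A_2$ and $b:C_1\to C_2$.
Fix $a$, $b$, and $e$.
By $(*)$ exactly one $e'$ contributes, and by \eqref{euler} the number of choices of $M$ is
\[
|Z^0(C_1,A_2)|=\wt{\Ext(C_2,A_2)}/\wt{\Hom(W,V)}'.
\]
Each composite $G'_{e'}MG_e$ is an extension of $(f'af,g'bg)$ of type $e$.
By Lemma~\ref{lem_ext} the whole expression equals
\[
\wt{N_V}'\,\wt{N_W}'\sum_{a,b}[f'af]\otimes[g'bg]=([f']\circ[f])\otimes([g']\circ[g]),
\]
as required.\qed

\section{The category $\mc S$}\label{sec_S}

We first replace \eqref{S1} by a quadratic relation, which sorts words.
Subsection~\ref{subsec_width} shows that a front need never have more strands than its larger boundary.
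In Subsection~\ref{subsec_sorted} we conclude that fronts between sorted words need no cusps.
All results of this section hold in $\mc S$, and hence in $\mc S|_q$.

\subsection{The quadratic relation}

By a \textbf{front} we now mean a composable product of the $\sigma_i,\lambda_i,\rho_i$.
Its \textbf{mirror} is obtained by reversing the product and exchanging $\lambda_i$ with $\rho_i$.
The relations in the next lemma are known, see~\cite[Section 4]{haiden} and, in the ungraded case,~\cite[Section 2.1]{murray_rutherford}.

\begin{lemma}\label{lem_quadratic}
Modulo \eqref{R1}--\eqref{R3}, the relation \eqref{S1} is equivalent to
\begin{equation}\tag{Q}\label{Q}
\sigma\sigma-q^{(-1)^{m-n}}=\delta_{m,n}z\sigma-\delta_{m,n+1}(1-q^{-1})\rho\lambda\quad\text{on }(m,n).
\end{equation}
In $\mc S$ we have $\sigma\rho=0$, $\lambda\sigma=0$, and $\lambda_2\rho_1=0$, and the mirror of any valid relation is valid.
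\end{lemma}

\begin{proof}
Add a top strand of degree $m-1$ to \eqref{Q} and compose on the left with $\lambda_1\sigma_2$.
By \eqref{R1} and \eqref{R2} the result is \eqref{S1}.
Conversely, add a bottom strand of degree $m$ to \eqref{S1} and compose on the right with $\gamma=\sigma_1\sigma_2\rho_3$.
The four terms become those of \eqref{Q}:
\begin{align*}
\lambda_3\sigma_2\gamma&=\sigma_1(\lambda_3\sigma_2\rho_3)\sigma_1=\sigma_1\sigma_1,&
\lambda_2\sigma_3\gamma&=\lambda_2\sigma_1\rho_2=1,\\
\lambda_3\gamma&=\sigma_1(\lambda_3\sigma_2\rho_3)=\sigma_1,&
\lambda_2\gamma&=\lambda_1\rho_3=\rho_1\lambda_1.
\end{align*}
Next, \eqref{S3} gives
\[
0=\lambda_1\rho_2\rho_1=\lambda_1\sigma_3\sigma_2\rho_3\rho_1=\sigma_1(\lambda_1\sigma_2\rho_1)\rho_1=\sigma_1\rho_1.
\]
Hence $\lambda_2\rho_1=\lambda_1\sigma_2\sigma_1\rho_1=0$, which is the mirror of \eqref{S3}.
The set of remaining relations \eqref{R1}--\eqref{R3}, \eqref{Q}, \eqref{S2} is its own mirror.
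So mirroring is well defined on $\mc S$, and $\lambda\sigma=0$ follows.
\end{proof}

\begin{lemma}\label{lem_sort}
The identity of any word is a finite sum of morphisms that factor through sorted words.
\end{lemma}

\begin{proof}
An unsorted word has adjacent letters $m>n$.
Applied to them, \eqref{Q} writes the identity as a combination of $\sigma_i\sigma_i$ and possibly $\rho_i\lambda_i$.
Both factor through words with fewer inversions, so we may induct on the number of inversions.
\end{proof}

\subsection{Reducing the width}\label{subsec_width}

A \textbf{braid} is a front without cusps.
Let $s_k$ be the transposition $(k,k+1)$.
Any two reduced expressions for a permutation $w$ are related by the braid relations, and one of them ends in $s_k$ if and only if $w(k)>w(k+1)$; see~\cite[Ch.~IV, \S1]{bourbaki}.
For a given source, the reduced expressions thus define a single \textbf{permutation braid} $\sigma_w$, which joins position $p$ of the source to position $w(p)$ of the target.
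It can be written to end in $\sigma_k$ if $w(k)>w(k+1)$, and to begin with $\sigma_k$ if $w^{-1}(k)>w^{-1}(k+1)$.
In particular,
\begin{equation}\label{dichotomy}
\sigma_k\sigma_w=\sigma_{s_kw}\qquad\text{or}\qquad\sigma_w=\sigma_k\sigma_{s_kw}.
\end{equation}
By induction, the braid relations turn any braid into a permutation braid or into a braid containing a square $\sigma_k\sigma_k$.

The \textbf{width} of a front is the greatest length of a word it passes through, including its source and target.

\begin{lemma}\label{lem_peak}
If $\beta$ is a braid on $N$ strands, then any front $\lambda_i\beta\rho_j$ is a linear combination of fronts of width $N-2$.
\end{lemma}

\begin{proof}
We induct on the number of crossings of $\beta$ and, when this is fixed, downwards on $i+j$.
If there are no crossings, then $\lambda_i\rho_j$ is $z^{-1}$ for $i=j$ and zero for $|i-j|=1$, while for $|i-j|\geq2$ the two cusps commute.
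If $\beta=\beta'\sigma_k\sigma_k\beta''$, then \eqref{Q} replaces $\lambda_i\beta\rho_j$ by a combination of
\[
\lambda_i\beta'\beta''\rho_j,\qquad\lambda_i\beta'\sigma_k\beta''\rho_j,\qquad(\lambda_i\beta'\rho_k)(\lambda_k\beta''\rho_j),
\]
and induction applies to the first two and to each factor of the third.

So let $\beta=\sigma_w$ with $w\neq1$.
Induction also applies if some reduced expression for $\beta$ ends in
\begin{enumerate}
\item $\sigma_k$ with $|k-j|\geq2$, since this crossing commutes past $\rho_j$;
\item $\sigma_j$, since $\sigma_j\rho_j=0$;
\item $\sigma_{j+1}$, since the mirror of \eqref{S1} expresses $\sigma_{j+1}\rho_j$ through $\sigma_j\rho_{j+1}$, $\rho_j$, and $\rho_{j+1}$;
\item $\sigma_j\sigma_{j-1}$, since $\sigma_j\sigma_{j-1}\rho_j=\rho_{j-1}$.
\end{enumerate}
By mirroring, the same is true if one begins with $\sigma_k$ for some $k\neq i-1$, or with $\sigma_{i-1}\sigma_i$.

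Suppose that none of this happens.
Excluding 1--3 means that $w(k)>w(k+1)$ only for $k=j-1$.
Excluding 4 then gives $w(j-1)<w(j+1)$.
Thus $w$ is increasing on the complement of $j$, and
\[
\beta=\sigma_a\sigma_{a+1}\cdots\sigma_{j-1},\qquad a=w(j)<j.
\]
The mirrored exclusions force first $a=i-1$ and then $a=j-1$.
What is left is $\lambda_j\sigma_{j-1}\rho_j$, which equals $1$ by \eqref{R1}.
\end{proof}

\subsection{Sorted words}\label{subsec_sorted}

For a word $X$ let $|X|$ be its length and $W_X$ the group of permutations of its positions that preserve degrees.

\begin{prop}\label{prop_span}
Let $X$ and $Y$ be sorted.
Then $\Hom_{\mc S}(X,Y)$ is zero if $X\neq Y$, and is spanned by the $\sigma_w$ with $w\in W_X$ if $X=Y$.
\end{prop}

\begin{proof}
After mirroring we may assume $|X|\geq|Y|$.
In a front $X\to Y$ of width $N>|X|$, each maximal stretch with $N$ strands, together with the two cusps bounding it, has the form $\lambda_i\beta\rho_j$.
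These pieces are disjoint, and applying Lemma~\ref{lem_peak} to all of them lowers the width.
So it suffices to consider fronts of width $|X|$.
Such a front is a braid, or else its rightmost cusp is a $\lambda$.

Now consider permutation braids $\sigma_w$ with source $X$.
If $\lambda_k\sigma_w$ is defined, then the lower strand entering the cusp has larger degree than the upper one.
Since $X$ is sorted, these strands started in the opposite order.
Thus $\sigma_w=\sigma_k\sigma_{s_kw}$, and $\lambda\sigma=0$ gives
\[
\lambda_k\sigma_w=0.
\]
By \eqref{dichotomy} and \eqref{Q}, it follows that $\sigma_k\sigma_w$ is always a combination of $\sigma_w$ and $\sigma_{s_kw}$.
Hence every braid with source $X$ is a combination of permutation braids, and is killed by every $\lambda_k$.

Therefore $\Hom_{\mc S}(X,Y)$ is spanned by permutation braids.
The target of $\sigma_w$ is sorted only if it is $X$ itself and $w\in W_X$.
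\end{proof}

\section{The functor $\Phi:\mc S|_q\to\mc H$}\label{sec_phi}

By Proposition~\ref{prop_monoidal}, the rules \eqref{phi} assign a morphism of $\mc H$ to every front, compatibly with the interchange law.
To check the relations we show that a crossing acts as it does in the Hecke algebra, by moving one step of a flag.
Call two flags \textbf{$i$-adjacent} if they differ in the $i$-th step and nowhere else, and put
\[
\kappa_{m,n}:=\begin{cases}q^{(-1)^{m-n}}&m<n,\\1&m\geq n,\end{cases}\qquad\qquad
\tau_{m,n}:=q^{\delta_{m,n}}\kappa_{m,n}=\wt{N_{\Phi(m,n)}}.
\]

\begin{lemma}\label{lem_crossing}
Let $X$ have the letters $m,n$ in positions $i,i+1$, and let $f:A\to C$ be a quasi-isomorphism of flagged complexes with $C$ on $V=\Phi X$.
Then
\[
\Phi(\sigma_i)\circ[f]=\kappa_{m,n}\sum_{C'}[f:A\to C'].
\]
Here $C'$ is the complex $C$ with a new flag, which runs over the $i$-adjacent complete flags of subcomplexes.
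\end{lemma}

The flagged space underlying $C'$ is identified with the target of $\Phi(\sigma_i)$ by any isomorphism; the choice does not affect the class.

\begin{proof}
Write $V=U\otimes\Phi(m,n)\otimes W$ and $P=1\oplus T\oplus1$.
Apply Lemma~\ref{lem_strict} to $1_U\otimes\Phi(\sigma)\otimes1_W$ and substitute $D=d+\epsilon P$.
Since $P$ is invertible and $c_V=c_U\,z^2\tau_{m,n}\,c_W\wt K$, we get
\begin{equation}\label{crossing}
\Phi(\sigma_i)=\tau_{m,n}\,c_V^{-1}\sum_D(D,P,PDP^{-1}),
\end{equation}
where $D$ runs over the flagged differentials on $V$ that induce zero on $F_{i+1}V/F_{i-1}V$.

If $d_C$ is nonzero on this subquotient, then the composite vanishes, and there is no $C'$.
Otherwise every $b\in B_V$ occurs once in \eqref{comp}, and the composite is $\tau_{m,n}$ times the average of $[Pbf]$ over $B_V$.
Now $[Pbf]$ is the class of $f:A\to C'$, where the flag of $C'$ is pulled back along $Pb$.
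There are $q^{\delta_{m,n}}$ graded flags $i$-adjacent to $F_\bullet V$.
All consist of subcomplexes, and $B_V$ permutes them transitively.
Each therefore receives the weight $\kappa_{m,n}$.
\end{proof}

\begin{prop}\label{prop_phi}
The rules \eqref{phi} respect the relations of $\mc S|_q$, and so define a monoidal functor.
\end{prop}

\begin{proof}
We omit the symbol $\Phi$ on morphisms.
By Lemma~\ref{lem_quadratic} we may check \eqref{Q} in place of \eqref{S1}.
By \eqref{unit}, an identity may be tested by composing it with $[1_C]=(d_C,1,d_C)$ for every flagged complex $C$ on its source.

\textbf{(S2)}
The complex $E$ has $z$ automorphisms and $\wt{N_E}'=1$, so $\lambda\rho=z^{-2}z=z^{-1}$.

\textbf{(Q)}
Suppose $d_C=0$, so that the term with $\rho\lambda$ contributes nothing.
If $m\neq n$, then $C$ has two complete flags, and $\sigma\sigma[1_C]=\kappa_{m,n}\kappa_{n,m}[1_C]=q^{(-1)^{m-n}}[1_C]$.
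If $m=n$, then it has $q+1$ flags, all adjacent to each other.
Two steps return to the original flag in $q$ ways and reach any other in $z$ ways, as \eqref{Q} requires.

If $d_C\neq0$, then $m=n+1$ and $C\cong E$ is contractible, so $[1_C]=z^2\rho\lambda$.
Here $\sigma[1_C]=0$, and $\rho\lambda[1_C]=z^{-1}[1_C]$ by \eqref{S2}.
Both sides of \eqref{Q} give $-q^{-1}[1_C]$.

\textbf{(R3)}
Let $F_1\subset F_2$ be the flag of $C$.
Changing the line, then the plane, then the line leads to a flag of subcomplexes with $F_1\not\subset F_2'$ and $F_1'\not\subset F_2$.
Every such flag is reached exactly once, through the subcomplex $F_2\cap F_2'$.
Changing the plane, the line, and the plane also reaches exactly these flags, each once, through $F_1+F_1'$.
On both sides the weight is the product of the factors $\kappa$ for the three pairs of strands.

\textbf{(R1), (R2), (S3)}
Let $u,v$ be the basis of $E$, of degrees $n+1,n$, with $dv=u$, and let $x$ have degree $m$.
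Write $[uvx]$, $[uxv]$, $[xuv]$ for the class of the inclusion $\kk x\to E\oplus\kk x$ when the target is flagged by the indicated ordered basis.
In the product of a cusp with a strand, the sum \eqref{tensor_ext} has one term, of weight one.
Hence
\[
\rho_1=z^{-2}[uvx],\qquad\rho_2=z^{-2}[xuv],
\]
and $\lambda_1,\lambda_2$ are given in the same way by the projection $E\oplus\kk x\to\kk x$.

For $c\in\kk$, the substitutions $v\mapsto v+cx$ (if $m=n$) and $x\mapsto x+cu$ (if $m=n+1$) are automorphisms of the complex $E\oplus\kk x$ that act trivially on cohomology.
Applying them to a flag does not change the class of the inclusion.
So Lemma~\ref{lem_crossing} gives
\begin{align*}
\sigma_1[uvx]&=0,&\sigma_2[uvx]&=\kappa_{n,m}[uxv]+\delta_{m,n}z[uvx],\\
\sigma_1[uxv]&=\tau_{n+1,m}[xuv],&\sigma_2[uxv]&=\tau_{m,n}[uvx],\\
\sigma_1[xuv]&=\kappa_{m,n+1}[uxv]+\delta_{m,n+1}z[xuv],&\sigma_2[xuv]&=0.
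\end{align*}
Since $\kappa_{n,m}\tau_{n+1,m}=\kappa_{m,n+1}\tau_{m,n}=1$, the first two relations in \eqref{R2} follow.

By \eqref{comp}, $\lambda_i$ kills every class whose target has zero differential on $F_{i+1}/F_{i-1}$.
Thus $\lambda_1[xuv]=0$, which is \eqref{S3}, and $\lambda_i[uxv]=0$.
The degrees in the two relations \eqref{R1} satisfy $m=n$ and $m=n+1$ respectively, so
\[
\lambda_1\sigma_2\rho_1=z\lambda_1\rho_1=1,\qquad\lambda_2\sigma_1\rho_2=z\lambda_2\rho_2=1.
\]

Finally, passing to homotopy inverses reverses composition in $\mc H$, as one sees by replacing $b$ with $b^{-1}$ in \eqref{comp}.
It exchanges the above $\rho_i$ and $\lambda_i$.
It also sends a crossing to its mirror, because the constant $\tau_{m,n}c_V^{-1}=(z^2c_Uc_W\wt K)^{-1}$ in \eqref{crossing} is symmetric in $m$ and $n$.
So the last two relations in \eqref{R2} follow from the first two.
\end{proof}

We finish with the Bruhat decomposition~\cite[Ch.~IV, \S2]{bourbaki}, in the following form.
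Let $G$ be a product of general linear groups, $B$ its subgroup of upper triangular matrices, and $W$ its subgroup of permutation matrices.
Then $G$ is the disjoint union of the double cosets $BwB$, $w\in W$, and $Bs_{i_1}B\cdots Bs_{i_l}B=BwB$ for any reduced expression $w=s_{i_1}\cdots s_{i_l}$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The functor exists by Proposition~\ref{prop_phi}.
It is essentially surjective because every object of $\mc H$ has a homogeneous basis adapted to its flag.

Let $X$ and $Y$ be sorted.
A flagged differential lowers the position and raises the degree, so on $\Phi X$ and $\Phi Y$ it must vanish.
Quasi-isomorphisms between them are thus isomorphisms of graded spaces.
If $X\neq Y$ there are none, and by Proposition~\ref{prop_span} both morphism spaces are zero.
If $X=Y$, put $V=\Phi X$ and $G=\prod_nGL(V^n)$.
The basis of $\Hom_{\mc H}(V,V)$ is $B_V\backslash G/B_V$, which consists of the classes $[w]$, $w\in W_X$.
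By \eqref{crossing}, $\Phi(\sigma_i)$ is a positive multiple of $[s_i]$ for $s_i\in W_X$.
By \eqref{comp} and the product rule for double cosets, $\Phi(\sigma_w)$ is then a positive multiple of $[w]$.
So $\Phi$ carries the spanning family of Proposition~\ref{prop_span} to a basis.
Hence $\Phi$ is bijective on morphisms between sorted words.

For arbitrary $X$ and $Y$, use Lemma~\ref{lem_sort} to write $1_X=\sum_si_sp_s$ and $1_Y=\sum_tj_tr_t$, where $p_s$ and $r_t$ have sorted targets.
Then
\[
\theta\longmapsto\sum_{s,t}j_t\circ\Phi^{-1}\bigl(\Phi(r_t)\,\theta\,\Phi(i_s)\bigr)\circ p_s
\]
is a two-sided inverse of $\Phi:\Hom_{\mc S|_q}(X,Y)\to\Hom_{\mc H}(\Phi X,\Phi Y)$.
\end{proof}

\begin{thebibliography}{Hai19b}

\bibitem[Bar94]{barannikov}
S.~A. Barannikov.
\newblock The framed Morse complex and its invariants.
\newblock In {\em Singularities and bifurcations}, pages 93--115. American Mathematical Society, 1994.

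\bibitem[Bou02]{bourbaki}
N.~Bourbaki.
\newblock {\em Lie groups and Lie algebras, Chapters 4--6}.
\newblock Springer, 2002.

\bibitem[Hai19a]{haiden}
F.~Haiden.
\newblock Flags and tangles.
\newblock arXiv:1910.04182.

\bibitem[Hai19b]{haiden_skein}
F.~Haiden.
\newblock Legendrian skein algebras and Hall algebras.
\newblock arXiv:1908.10358.

\bibitem[Kap98]{kapranov}
M.~Kapranov.
\newblock Heisenberg doubles and derived categories.
\newblock {\em J. Algebra}, 202:712--744, 1998.

\bibitem[Kho14]{khovanov}
M.~Khovanov.
\newblock Heisenberg algebra and a graphical calculus.
\newblock {\em Fund. Math.}, 225:169--210, 2014.

\bibitem[LS13]{licata_savage}
A.~Licata and A.~Savage.
\newblock Hecke algebras, finite general linear groups, and Heisenberg categorification.
\newblock {\em Quantum Topol.}, 4:125--185, 2013.

\bibitem[MR20]{murray_rutherford}
J.~Murray and D.~Rutherford.
\newblock Legendrian DGA representations and the colored Kauffman polynomial.
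\newblock {\em SIGMA}, 16:017, 2020.

\bibitem[NR13]{ng_rutherford}
L.~Ng and D.~Rutherford.
\newblock Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra.
\newblock {\em Algebr. Geom. Topol.}, 13:3047--3097, 2013.

\bibitem[Rut06]{rutherford}
D.~Rutherford.
\newblock The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond.
\newblock {\em Int. Math. Res. Not.}, 2006. arXiv:math/0511097.

\bibitem[Su17]{su}
T.~Su.
\newblock Ruling polynomials and augmentations for Legendrian tangles.
\newblock arXiv:1707.04948.

\bibitem[\'Swi92]{swiatkowski}
J.~\'Swi\k{a}tkowski.
\newblock On the isotopy of Legendrian knots.
\newblock {\em Ann. Global Anal. Geom.}, 10:195--207, 1992.

\bibitem[To\"e06]{toen}
B.~To\"en.
\newblock Derived Hall algebras.
\newblock {\em Duke Math. J.}, 135:587--615, 2006.

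\end{thebibliography}

\end{document}
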